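# Local Whittle estimation of the memory matrix: fractional cointegration in any dimension and at any memory gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinson (2008) proved joint asymptotic normality of local Whittle estimates of the memory, phase and cointegrating parameters of a stationary bivariate series with memory gap in $(0,1/2)$. We prove joint asymptotic normality in any dimension, with any number of cointegrating relations, unrestricted phases and arbitrary gaps. In triangular systems, likelihood ratio confidence sets for the cointegrating coefficients are valid uniformly in the gaps, including gaps equal or tending to $0$ or $1/2$. We also find the minimax rate for the bivariate cointegrating coefficient at every positive gap, and show that the estimator attains it.

## 1. Previous results and what is new

Let $z_t\in\mathbb R^q$, and suppose that $u_t=B_0z_t$ has spectral density
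$$f_u(\lambda)\sim\lambda^{-D}G\lambda^{-D}\quad(\lambda\downarrow0),\qquad D=\operatorname{diag}(d_1,\dots,d_q).\tag{1}$$
Here $G$ is Hermitian positive definite, and the arguments of its entries are the phases. In the standard bivariate system $B_0$ has rows $(1,-\beta_0)$ and $(0,1)$, and $\nu=d_2-d_1$ is the *gap*.

### Previous results

- Robinson [12, Theorem 4] proves joint asymptotic normality for $q=2$ and $0\le d_1<d_2<1/2$. He needs a known positive lower bound on $\nu$, nonzero coherence, a restricted phase and a compact range for $\beta_0$. His Remarks 11 and 12 suggest nonstationary and higher-dimensional versions without proof. Nielsen [10] treats one relation with zero phases and, for the limit law, zero coherence between error and regressors.
- Baek, Kechagias and Pipiras [2] give asymptotic normality for all parameters of the stationary bivariate model. Düker and Pipiras [5] treat general $q$ and $G$ without cointegration.
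- Shimotsu [13] covers nonstationary bivariate systems with the phase implied by fractional differencing. His two-step estimate of $\beta_0$ is asymptotically normal for $\nu<1/2$ and $n^\nu$-consistent for $\nu>1/2$.
- Hualde and Robinson [8] obtain $\chi^2$ Wald tests in multivariate systems with fixed gaps below or above $1/2$. They use the fractional differencing phases and preliminary estimates of the memory parameters.
- Chen and Hurvich [3] allow an arbitrary unknown $B_0$. For Gaussian data they estimate cointegrating subspaces at rate $n^{-\text{gap}}$. Their centred limit theorem for the vector of memory estimates requires all gaps to exceed $1/2$.

### New results

We rewrite (1) as $f_z(\lambda)\sim\lambda^{-H_0}\Gamma_0\lambda^{-H_0^\top}$, where
$$H_0=B_0^{-1}DB_0,\qquad \Gamma_0=B_0^{-1}GB_0^{-\top},$$
and minimise the local Whittle criterion over the *memory matrix* $H$. Matrix exponents, and their identification through symmetry groups, come from the theory of operator fractional Brownian motion [4]; see [1] for wavelet estimators. To my knowledge the following results are new.

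1. **Any dimension and structure** (Theorems 1 and 2, Corollary 1). We obtain the joint limit law of all memory, cointegration and phase estimates. This covers the system proposed in [12, Remark 12]. It also covers an arbitrary unknown $B_0$ with unknown multiplicities of the $d_a$, without Gaussianity or a restriction on the gaps.
2. **Uniform inference** (Corollary 2). One likelihood ratio confidence set has asymptotically exact coverage uniformly over zero, small, borderline and large gaps, and over all phases and coherences, including zero coherence.
3. **Sharp rates** (Theorem 3). With spectral smoothness $b$, the minimax rate for $\beta_0$ is $n^{-(b+\nu)/(1+2b)}$, $(n\log n)^{-1/2}$ or $n^{-\nu}$, according as $\nu<1/2$, $\nu=1/2$ or $\nu>1/2$. One estimator attains all three without knowing $\nu$.

Even for $q=2$, we remove the restrictions of [12] listed above and the logarithmic factors in its bandwidth condition.

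There are two limitations. We use only the working model $\psi(\lambda)=|\lambda|$ of [12]. When a gap exceeds $1/2$, our distributional results require omitting a number of low frequencies that tends to infinity, however slowly. The rate results need no such trimming.

## 2. Setting and results

We write $|\cdot|$ for the Frobenius norm, $^*$ for the conjugate transpose, and a dot for a derivative. Put $\lambda^H=e^{H\log\lambda}$ and $\lambda_j=2\pi j/n$.

### The criterion

Fix a taper $h(v)=\sum_{s=0}^{s_0}c_se^{2\pi isv}$ with $\int_0^1|h|^2=1$ and a zero of order $p\ge0$ at $0$. Put $\Phi=\int_0^1|h|^4$. The untapered case is $h=1$, $p=0$, $\Phi=1$.

For $p\ge1$ one may take $h\propto(1-s_0^{-1}\sum_{s=1}^{s_0}e^{2\pi isv})^p$. This is the taper of Hurvich and Chen [9] when $s_0=1$, and $\Phi\to1$ as $s_0\to\infty$ by bounded convergence.

Define
$$w_j=(2\pi n)^{-1/2}\sum_{t=1}^nh(t/n)z_te^{it\lambda_j},\qquad f_{H,\Gamma}(\lambda)=\lambda^{-H}\Gamma\lambda^{-H^\top},$$
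$$Q_n(H,\Gamma)=\sum_{j=\ell}^m\big\{\log\det f_{H,\Gamma}(\lambda_j)+w_j^*f_{H,\Gamma}(\lambda_j)^{-1}w_j\big\}.$$
The estimator $(\hat H,\hat\Gamma)$ minimises $Q_n$ over $H$ in a model $\mathcal H$ and all Hermitian $\Gamma>0$. Unmarked sums over $j$ run from $\ell$ to $m$.

### Assumptions

The process may depend on $n$. The dimensions and the positive constants $K,b,\lambda_*$ do not.

**A1.** $z_t=\mu+\sum_{s\in\mathbb Z}\Xi_s\varepsilon_{t-s}$, with real, possibly rectangular, $\Xi_s$ and $\sum|\Xi_s|^2\le K$. Given the past, $\varepsilon_t$ has mean $0$, covariance $I$, and nonrandom third and fourth moments. Also $\mathbb E|\varepsilon_t|^4\le K$.

**A2.** The function $\Xi(\lambda)=(2\pi)^{-1/2}\sum\Xi_se^{is\lambda}$ is differentiable on $(0,\lambda_*]$. There, with $f_z=\Xi\Xi^*$,
$$|\lambda^{H_0}f_z(\lambda)\lambda^{H_0^\top}-\Gamma_0|\le K\lambda^b,\qquad|\lambda^{H_0}\dot\Xi(\lambda)|\le K/\lambda.$$
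The pair $(H_0,\Gamma_0)$ lies in a fixed compact set on which $\Gamma_0>0$ and $H_0$ is real with all eigenvalues in $(-p-\frac12,\frac12)$.

**A3.** $m\to\infty$, $1\le\ell\le m/2$, and $m\lambda_m^{2b}=O(1)$.

**A4.** $m\lambda_m^{2b}\to0$. Moreover, either $\ell\to\infty$, or the extreme eigenvalues of $H_0$ satisfy $\limsup(d_{\max}-d_{\min})\le\frac12$.

The assumptions of [12, Theorem 4] imply A1–A4 with $h=1$ and $\ell=1$. For nonstationary data, take $z_t$ to be the $k$th differences, as in [3, 9]. This subtracts $kI$ from the memory matrix and leaves its eigenvectors unchanged. Suitable $k$ and $p$ cover any bounded range of memory parameters.

### Models

Fix $\Lambda\ge p+\frac12$. In every model, $H_0\in\mathcal H$ and the eigenvalues of $H$ are restricted to $[-\Lambda,\Lambda]$. No bound is placed on $|H|$.

- **(T)** $H$ ranges over a linear space $\mathcal L$ of real upper triangular matrices that is closed under multiplication. The space may vary with $n$, with fixed dimension.
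- **(F)** $H$ ranges over all real matrices with real eigenvalues. The pair $(H_0,\Gamma_0)$ is fixed and $H_0$ is diagonalisable.
- **(M)** $H$ ranges over the real diagonalisable matrices whose ordered eigenvalues have prescribed multiplicities. The pair $(H_0,\Gamma_0)$ is fixed.

In (M), partition matrices into blocks according to the eigenspaces of $H_0$. Let $\mathcal L$ consist of the real matrices with scalar diagonal blocks. Let $\Pi$ replace each diagonal block by the scalar matrix with the same trace. In (T), let $\Pi$ be the identity.

The system of [12, Remark 12] has $B_0=\begin{pmatrix}I_r&-\beta_0\\0&I_{q-r}\end{pmatrix}$. It is of type (T), with $\mathcal L=\mathcal L_r$, the block upper triangular matrices whose two diagonal blocks are diagonal. Indexing $\beta$ by $a\le r<a'$, we have
$$H_{aa'}=\beta_{aa'}(H_{a'a'}-H_{aa}).\tag{2}$$

### Results

Put $s_n(\nu)=(\sum_j\lambda_j^{-2\nu})^{1/2}$.

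**Theorem 1 (rates).** *Assume A1–A3 and a model of type (T), (F) or (M). With probability tending to one, $Q_n$ attains its minimum. Uniformly over all $(H,\Gamma)$ in the model with $Q_n(H,\Gamma)\le Q_n(H_0,\Gamma_0)+K$,*
$$m|\lambda_m^{H_0}(H-H_0)\lambda_m^{-H_0}|^2+\sum_j|\lambda_j^{H_0}(H-H_0)\lambda_j^{-H_0}|^2=O_p(1).$$

If $H_0=B_0^{-1}DB_0$ with $B_0^{\pm1}$ bounded, it follows that
$$s_n(d_{a'}-d_a)\,(B_0\hat HB_0^{-1}-D)_{aa'}=O_p(1).\tag{3}$$

Also, $\hat H$ is similar to $H_0+O_p(m^{-1/2})$. In (F) its ordered eigenvalues are therefore $\sqrt m$-consistent, by the Bauer–Fike theorem. Grouping eigenvalues that are closer than $m^{-1/4}$ recovers the multiplicities with probability tending to one. Hence the results below for (M) also hold with multiplicities estimated in this way.

For a real matrix $A$, write $A(x)=e^{xH_0}Ae^{-xH_0}$, and put $x_j=\log(j/m)$. To $(H,\Gamma)$ attach the local parameter $\theta=(A,U)$, where
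$$A=\lambda_m^{H_0}(H-H_0)\lambda_m^{-H_0},\qquad U=\lambda_m^{H_0}f_{H,\Gamma}(\lambda_m)\lambda_m^{H_0^\top}-\Gamma_0.$$
For any real $A$ and Hermitian $U$, define
$$X_\theta(x)=\Gamma_0^{-1/2}\Big\{U-\int_0^x\big(A(y)\Gamma_0+\Gamma_0A(y)^\top\big)dy\Big\}\Gamma_0^{-1/2},\qquad\|\theta\|_n^2=\sum_j|X_\theta(x_j)|^2.$$
For large $n$, this is a Euclidean norm on $\mathcal V=\mathcal L\times\{\text{Hermitian matrices}\}$, by (10) below.

**Theorem 2 (limit laws).** *Assume A1–A4.*

*(a) In models (T) and (M), the coordinates of $(\Pi\hat A,\hat U)$ in any nonrandom $\|\cdot\|_n$-orthonormal basis of $\mathcal V$ converge in law to $\mathcal N(0,\Phi I)$.*

*(b) Let $\mathcal H_0\subset\mathcal H$ be models of type (T) containing $H_0$, with spaces $\mathcal L_0\subset\mathcal L$. Then*
$$\frac2\Phi\Big(\inf_{\mathcal H_0,\,\Gamma}Q_n-\inf_{\mathcal H,\,\Gamma}Q_n\Big)\xrightarrow{d}\chi^2_{\dim\mathcal L-\dim\mathcal L_0}.$$

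**Corollary 1 (the classical parameters).** *Assume A1–A4, with $B_0,D,G$ fixed. Consider either*

- *(i) the model $\mathcal L_r$, with $d_a\ne d_{a'}$ for $a\le r<a'$; or*
- *(ii) the model (M).*

*With probability tending to one, $\hat H=\hat B^{-1}(D+\hat\delta)\hat B$ with $\hat B=(I+\hat E)B_0$ and $\hat\delta=o_p(1)$. In (i), $\hat\delta$ is diagonal and the only nonzero block of $\hat E$ is the upper right block $\beta_0-\hat\beta$. In (ii), $\hat\delta$ is block diagonal with scalar blocks, and $\hat E$ has zero diagonal blocks.*

*Put $\hat G=\hat B\hat\Gamma\hat B^\top$ and $\hat V=\lambda_m^{-\hat\delta}\hat G\lambda_m^{-\hat\delta}-G$. On the space of such triples, let $\mathcal J_n$ be the matrix of the quadratic form*
$$\sum_j\big|G^{-1/2}(V-N_jG-GN_j^\top)G^{-1/2}\big|^2,\qquad N_j=x_j\delta+\lambda_j^DE\lambda_j^{-D}.\tag{4}$$
*Then*
$$\mathcal J_n^{1/2}(\hat\delta,\hat E,\hat V)\xrightarrow{d}\mathcal N(0,\Phi I).$$
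*The form (4) is of exact order $m|\delta|^2+m|V|^2+\sum_{a,a'}s_n(d_{a'}-d_a)^2E_{aa'}^2$.*

The matrices $\hat G$ and $G+\hat V$ have the same phases and coherences. The delta method thus includes every phase with $G_{aa'}\ne0$ in the joint limit.

**The bivariate case.** Take $q=2$ in (i), and let $g=G_{12}/\sqrt{G_{11}G_{22}}$. Let $\tilde x_j$ and $y_j$ be the centred versions of $x_j$ and $E_{12}\sqrt{G_{22}/G_{11}}\,\lambda_j^{-\nu}$. Minimising (4) over $V$ gives
$$2\sum_j\Big\{(\delta_1+\delta_2)^2\tilde x_j^2+\frac{(\delta_1-\delta_2)^2\tilde x_j^2+2\operatorname{Re}g\,(\delta_1-\delta_2)\tilde x_jy_j+y_j^2}{1-|g|^2}\Big\}.$$
Hence $\sqrt{\iota_n}(\hat\beta-\beta_0)\to\mathcal N(0,\Phi)$, where
$$\iota_n=\frac{2G_{22}}{G_{11}}\,\frac{1-(\operatorname{Re}g)^2\varrho_n^2}{1-|g|^2}\sum_j\big(\lambda_j^{-\nu}-\overline{\lambda^{-\nu}}\big)^2.$$
Here the bar is an average over $j$, and $\varrho_n$ is the sample correlation of $\lambda_j^{-\nu}$ with $\log j$.

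Under the assumptions of [12], our minimiser lies in Robinson's parameter set with probability tending to one, so the two estimators coincide. The form above agrees with his $\Sigma$ after eliminating the phase, if two apparent misprints there are read as $\sigma_{14}=-\sigma_{13}$ and $\sigma_{33}=\sigma_{44}=4-\sigma_{34}$.

**Corollary 2 (uniform confidence sets).** *Let $\mathcal L$ be $\mathcal L_r$ or the space of all upper triangular matrices. In block notation, put*
$$\mathcal L(\beta)=\{H\in\mathcal L:H_{12}=\beta H_{22}-H_{11}\beta\}.$$
*Let $\mathcal C_n$ be the set of $\beta$ for which the statistic of Theorem 2(b), with $\mathcal L_0=\mathcal L(\beta)$, is at most the $(1-\alpha)$-quantile of $\chi^2_{r(q-r)}$. Assume A3, $m\lambda_m^{2b}\to0$ and $\ell\to\infty$. Then*
$$\sup\big|\mathbb P(\beta_0\in\mathcal C_n)-(1-\alpha)\big|\to0.$$
*The supremum is over all processes satisfying A1–A2, with given constants and compact set, and all $\beta_0$ with $H_0\in\mathcal L(\beta_0)$. With $\ell=1$, the same holds over the processes with $d_{\max}-d_{\min}\le1/2$.*

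As in the Fieller and Anderson–Rubin constructions, the point is that $\beta$ is a ratio of regularly estimable quantities; see (2). In case (i) of Corollary 1, Theorem 1 shows that $\mathcal C_n$ has width $O_p(1/s_n(d_{a'}-d_a))$ in entry $(a,a')$.

**Theorem 3 (minimax rate).** *Let $q=2$, fix $-p-\frac12<d_1<d_2<\frac12$, and let $K$ be large enough. Let $\mathcal P$ consist of the processes satisfying A1–A2 in the standard bivariate system, with $|\beta_0|\le1$ and $|\Gamma_0|+|\Gamma_0^{-1}|\le K$. Take $\ell=1$ and $m=\lfloor n^{2b/(1+2b)}\rfloor$, so that*
$$s_n(\nu)\asymp\begin{cases}n^{(b+\nu)/(1+2b)},&\nu<1/2,\\ (n\log n)^{1/2},&\nu=1/2,\\ n^\nu,&\nu>1/2.\end{cases}$$
*Then $s_n(\nu)(\hat\beta-\beta_0)=O_p(1)$ uniformly over $\mathcal P$. For some $c>0$ and all large $n$, every estimator $\tilde\beta$ satisfies*
$$\sup_{\mathcal P}\mathbb P\big(s_n(\nu)|\tilde\beta-\beta_0|\ge c\big)\ge\tfrac14.$$

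The analogous result for a scalar memory parameter is due to Giraitis, Robinson and Samarov [6].

## 3. Deterministic lemmas

Throughout, $n$ is large, and $c,C$ are positive constants independent of $n$ and $\theta$.

Each model is invariant under conjugation by $e^{xH_0}$. Hence $\theta$ ranges exactly over
$$\Theta=(\mathcal H-H_0)\times\{U>-\Gamma_0\}.$$
Let $F(x)=\lambda^{H_0}f_{H,\Gamma}(\lambda)\lambda^{H_0^\top}$, evaluated at $\lambda=\lambda_me^x$. Then $F=\Upsilon(\Gamma_0+U)\Upsilon^\top$ with $\Upsilon(x)=e^{xH_0}e^{-x(H_0+A)}$. Therefore
$$\dot F=-A(x)F-FA(x)^\top,\qquad F(0)=\Gamma_0+U.\tag{5}$$
Put
$$W=\Gamma_0^{1/2}F^{-1}\Gamma_0^{1/2},\quad W_j=W(x_j),\quad\zeta_j=\Gamma_0^{-1/2}\lambda_j^{H_0}w_j,\quad\xi_j=\zeta_j\zeta_j^*-I.$$
The difference $\Delta(\theta)=Q_n(H,\Gamma)-Q_n(H_0,\Gamma_0)$ equals
$$\sum_j\{\zeta_j^*W_j\zeta_j-|\zeta_j|^2-\log\det W_j\}=\sum_j\{\psi(W_j)+\operatorname{tr}(W_j-I)\xi_j\},\tag{6}$$
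where now $\psi(W)=\operatorname{tr}(W-I)-\log\det W$. Diagonalising $W$ shows that
$$\psi(W)\ge c\min(|W-I|,|W-I|^2),\qquad|\log\det W|\le C\big(\psi(W)+\psi(W)^{1/2}\big).\tag{7}$$

**Frequency blocks.** Let $\bar k=\lfloor\log_2(m/\ell)\rfloor-1$ and $\tau=\log(m/\ell)/(\bar k+1)\in[\log2,2\log2)$. Put $n_k=me^{-k\tau}$. For $0\le k\le\bar k$, put
$$T_k=[-(k+1)\tau,-k\tau],\qquad\mathcal B_k=\{j:n_{k+1}<j\le n_k\},\qquad|\phi|_k=\sup_{T_k}|\phi|.$$
Add $j=\ell$ to the last block. Since $n_k/n_i\le2^{-(k-i)}$ for $i\le k$, Young's convolution inequality gives
$$\sum_{k\le\kappa}n_k\Big(\sum_{i\le k}y_i\Big)^2\le C\sum_{k\le\kappa}n_ky_k^2\tag{8}$$
for all real $y_i$ and all $\kappa\le\bar k$.

**Lemma 1 (identification).** *If $A\in\mathcal H-H_0$, or if $A\in\mathcal L$ in (T) or (M), then*
$$|A(\cdot)|_k\le C\,|A(\cdot)\Gamma_0+\Gamma_0A(\cdot)^\top|_k.$$

*Proof.* These sets are invariant under $A\mapsto A(x)$. It therefore suffices to bound $|A|$ by a constant times the supremum of $|A(x)\Gamma_0+\Gamma_0A(x)^\top|$ over $[0,\log2]$.

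Suppose this fails along a sequence $A_i$. Pass to a subsequence on which $(H_0,\Gamma_0)$ converges and $A_i/|A_i|\to A$. In the limit, $A(x)\Gamma_0+\Gamma_0A(x)^\top$ vanishes on an interval, and hence on $\mathbb R$. Thus $\Gamma_0^{-1/2}A(x)\Gamma_0^{1/2}$ is skew-Hermitian and nonzero, so $A$ has a nonreal eigenvalue. In (T) this is impossible, because $A$ is real and triangular.

In (F) and (M), take a basis in which $H_0=D$. The norm of a skew-Hermitian matrix is determined by its eigenvalues, so $A(x)$ is bounded on $\mathbb R$. Its entries are $A_{aa'}e^{(d_a-d_{a'})x}$, so $A$ is block diagonal. If $A_i\in\mathcal L$ infinitely often, the blocks are real scalars, a contradiction.

Otherwise $H_0+A_i$ has real spectrum, and we may assume $|A_i|\to s\in[0,\infty]$.

- If $s=\infty$, then $A=\lim(H_0+A_i)/|A_i|$ has real spectrum.
- If $0<s<\infty$, then $H_0+sA$ has real spectrum, and hence so does each block of $A$.
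- If $s=0$, use first-order perturbation of a semisimple eigenvalue $d$. The eigenvalues of $H_0+A_i$ near $d$ are $d+|A_i|(\mu+o(1))$, where $\mu$ runs through the eigenvalues of the corresponding block of $A$. So these $\mu$ are real.

Each case is a contradiction. ∎

Let $\bar q=q^4+q^2+1$. Let $\mathcal E$ be the class of $q\times q$ matrix functions annihilated by some operator $\prod_{i=1}^{\bar q}(d/dx-\mu_i)$ with $\mu_i\in[-4\Lambda,4\Lambda]$.

The entries of $W$ are linear combinations of those of $(e^{x(H_0+A)}\otimes e^{-xH_0})^{\otimes2}$. The entries of $A(x)$ are linear combinations of those of $e^{xH_0}\otimes e^{-xH_0}$. By the Cayley–Hamilton theorem, $A(\cdot)$ and $X_\theta$ belong to $\mathcal E$ for every $\theta$. For $\theta\in\Theta$, so do $W-I$ and
$$R=W-I+X_\theta.$$
This uses only the bound on the eigenvalues of $H$, which is why $\mathcal H$ need not be compact.

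**Lemma 2.** *There is a constant $J_0$ such that the following hold for all $\phi\in\mathcal E$.*

1. *$|\dot\phi|_k\le C|\phi|_k$ and $|\phi|_{k+1}\le C|\phi|_k$.*
2. *If $n_k\ge J_0$, then $|\phi(x_j)|\ge|\phi|_k/2$ for at least $cn_k$ indices $j\in\mathcal B_k$.*
3. *$\sum_j|\phi(x_j)|^2\asymp\sum_kn_k|\phi|_k^2$.*

*Proof.* Consider the compact set of roots $(\mu_i)$ and unit initial data $(\phi(0),\dots,\phi^{(\bar q-1)}(0))$. On it, $\sup_{[0,\log2]}|\phi|$ is continuous and positive. By translation, the initial data at the left end of $T_k$ are bounded by $C|\phi|_k$. Gronwall's inequality gives part 1.

By part 1, $|\phi|\ge|\phi|_k/2$ on a subinterval of $T_k$ of fixed length. The points $x_j\in T_k$ have spacing at most $4/n_k$, which gives part 2.

Part 3 follows from part 2. The boundedly many blocks with $n_k<J_0$ are controlled, through part 1, by the last block with $n_k\ge J_0$. ∎

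For $A$ as in Lemma 1, the two lemmas give
$$|U|\le C|X_\theta|_0,\qquad|A(\cdot)|_k\le C|\dot X_\theta|_k\le C|X_\theta|_k.\tag{9}$$
For every $A$ we have $|X_\theta|_k\le C(|U|+\sum_{i\le k}|A(\cdot)|_i)$. With (8) and Lemma 2(3), this yields
$$\|\theta\|_n^2\asymp m|U|^2+m|A|^2+\sum_j|A(x_j)|^2\tag{10}$$
for $A$ as in Lemma 1. The upper bound on $\|\theta\|_n$ holds for every $A$.

**Lemma 3 (linearisation).** *Let $\theta\in\Theta$ and $\rho_k=|W-I|_k$. There is $\epsilon_0\in(0,\frac12]$ with the following property. If $\rho^*=\max_{k\le\kappa}\rho_k\le\epsilon_0$ and $\sigma^2=\sum_{k\le\kappa}n_k\rho_k^2$, then*
$$\sum_{k\le\kappa}n_k|R|_k^2\le C(\rho^*\sigma)^2,\qquad\sum_{k\le\kappa}n_k^{5/8}|R|_k\le C\sum_{k\le\kappa}n_k^{5/8}\rho_k^2.$$

*Proof.* For $k\le\kappa$, Lemma 2(1) applied to $W-I$ gives $|F-\Gamma_0|_k+|\dot F|_k\le C\rho_k$. By (5) and Lemma 1,
$$|A(\cdot)|_k\le C\rho_k\big(1+|A(\cdot)|_k\big).$$
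So $|A(\cdot)|_k\le C\rho_k$ if $\epsilon_0$ is small. Integrating (5) now gives $|W^{-1}-I-X_\theta|_k\le C\sum_{i\le k}\rho_i^2$.

On $T_k$ we have $W^{-1}-I=-(W-I)+O(\rho_k^2)$. Hence $|R|_k\le C\sum_{i\le k}\rho_i^2$. The first claim follows from (8), and the second by interchanging the sums. ∎

## 4. Weighted sums of periodograms

The next lemma is the only place where Theorems 1 and 2 use the law of the process. As in [11], we approximate by the Fourier transform of the innovations and apply a martingale central limit theorem.

**Lemma 4.** *Assume A1–A3, and let $V_j$ be nonrandom Hermitian matrices with $\sum_j|V_j|^2=1$.*

*(a) $\mathbb E|\sum_j\operatorname{tr}V_j\xi_j|\le C$.*

*(b) If $m\lambda_m^{2b}\to0$, $\max_j|V_j|\to0$ and $\sum_{\ell\le j<m}|V_{j+1}-V_j|^2\to0$, then $\sum_j\operatorname{tr}V_j\xi_j\xrightarrow{d}\mathcal N(0,\Phi)$.*

*Proof.* By successive conditioning, the joint moments of $(\varepsilon_t)$ up to order four are those of an independent sequence. Hence
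$$\operatorname{Var}\Big(\sum_{s,t}\varepsilon_s^\top S_{st}\varepsilon_t\Big)\le C\sum_{s,t}|S_{st}|^2,\qquad\mathbb E\Big|\sum_ta_t^\top\varepsilon_t\Big|^4\le C\Big(\sum_t|a_t|^2\Big)^2.\tag{11}$$

*Step 1: the window.* Let $\mathcal D(\lambda)=(2\pi n)^{-1/2}\sum_{t=1}^nh(t/n)e^{it\lambda}$, so that $\int_{-\pi}^\pi|\mathcal D|^2=1$. The sum defining $\mathcal D$ equals
$$(e^{in\lambda}-1)\sum_sc_s\big(1-e^{-i(\lambda+\lambda_s)}\big)^{-1}.$$
It vanishes at $\lambda_1,\dots,\lambda_m$, so the mean of $z_t$ drops out. Also $\sum_sc_ss^k=0$ for $k<p$. Taylor's formula for large $n|\lambda|$, and the trivial bound otherwise, give
$$|\mathcal D(\lambda)|^2\le Cn(1+n|\lambda|)^{-2p-2},\qquad|\lambda|\le3\pi/2.$$

*Step 2: approximation of $\zeta_j$.* Put
$$\alpha_{jt}=n^{-1/2}h(t/n)e^{it\lambda_j},\qquad\omega_j=\sum_{t=1}^n\alpha_{jt}\varepsilon_t,\qquad P_j=\Gamma_0^{-1/2}\lambda_j^{H_0}\Xi(\lambda_j).$$
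By A2, $P_jP_j^*=I+O(\lambda_j^b)$ and $|P_{j+1}-P_j|\le C/j$.

The error $e_j=\zeta_j-P_j\omega_j$ is linear in the innovations. Its coefficients are the orthonormal Fourier coefficients of $g_j\mathcal D_j$, where
$$g_j(\lambda)=\Gamma_0^{-1/2}\lambda_j^{H_0}\big(\Xi(\lambda)-\Xi(\lambda_j)\big),\qquad\mathcal D_j(\lambda)=\mathcal D(\lambda_j-\lambda).$$
We claim that
$$\mathbb E|e_j|^2=\int|g_j\mathcal D_j|^2\le\frac Cj,\qquad|\mathbb Ee_j\omega_j^*|\le\int|g_j||\mathcal D_j|^2\le\frac{C\log2j}{j}.\tag{12}$$

Choose $-p-\frac12<d_-<0<d_+<\frac12$ strictly enclosing the eigenvalues of $H_0$ on the compact set. Then $|v^{-H_0}|\le C(v^{-d_+}+v^{-d_-})$ for $v>0$. By A2, $|\lambda^{H_0}\Xi(\pm\lambda)|\le C$ on $(0,\lambda_*]$. Split the integrals into three regions.

- On $|\lambda-\lambda_j|\le\lambda_j/2$ we have $|g_j|\le C|\lambda-\lambda_j|/\lambda_j$. By Step 1, this region contributes $O(1/j)$ and $O(j^{-1}\log2j)$ respectively.
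- On the rest of $|\lambda|\le\lambda_*$ we have $|\lambda-\lambda_j|\ge(|\lambda|+\lambda_j)/5$. With $v=|\lambda|/\lambda_j$, the integral of $(1+|g_j|^2)|\mathcal D_j|^2$ is at most
$$Cj^{-2p-1}\int_0^\infty(v^{-2d_+}+v^{-2d_-})(1+v)^{-2p-2}dv\le C/j.$$
- On $|\lambda|>\lambda_*$, the same integral is at most $Cn^{-2p-1}\lambda_j^{2d_-}\le C/j$, since $\int|\Xi|^2\le K$.

This proves (12).

*Step 3: reduction to a quadratic form.* Since $h$ is bounded, discrete orthogonality gives
$$\sum_t\Big|\sum_j\bar\alpha_{jt}y_j\Big|^2\le C\sum_j|y_j|^2\tag{13}$$
for $y_j$ in any Hilbert space. Take $y_j$ to be the coefficient sequence of $P_j^*V_je_j$. Then (11)–(13) give
$$\operatorname{Var}\Big(\sum_j\omega_j^*P_j^*V_je_j\Big)\le C\sum_j|V_j|^2/j.$$
Put $\tilde V_j=P_j^*V_jP_j$ and $\mathcal T=\sum_j(\omega_j^*\tilde V_j\omega_j-\operatorname{tr}\tilde V_j)$. Expanding $\zeta_j\zeta_j^*$ gives
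$$\mathbb E\Big|\sum_j\operatorname{tr}V_j\xi_j-\mathcal T\Big|\le C\sum_j|V_j|\Big(\lambda_j^b+\frac{\log2j}j\Big)+C\Big(\sum_j\frac{|V_j|^2}j\Big)^{1/2}.$$
By Cauchy–Schwarz the right side is $O(1)$. Under the hypotheses of (b) it is $o(1)$: split the sums at a large fixed $j$, and use that $j^{-1}\log2j$ is square summable.

Stack $\varepsilon_1,\dots,\varepsilon_n$ in a vector $\varepsilon$. Then $\mathcal T=\varepsilon^\top S\varepsilon-\operatorname{tr}S$, where $S$ is real symmetric with blocks $S_{st}=\operatorname{Re}\sum_j\bar\alpha_{js}\alpha_{jt}\tilde V_j$.

We have $\sum_t\alpha_{jt}\alpha_{kt}=0$ and $\sum_t\alpha_{jt}\bar\alpha_{kt}=\varphi_{j-k}$, where $\varphi_s=\int_0^1|h|^2e^{2\pi isv}dv$. Hence
$$2|S|^2=\sum_{j,k}|\varphi_{j-k}|^2\operatorname{tr}\tilde V_j\tilde V_k.$$
Here $\varphi_s=0$ for $|s|>s_0$, and $\sum_s|\varphi_s|^2=\Phi$. So $|S|\le C$, which proves (a).

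In (b) we have $\sum|\tilde V_j|^2\to1$, $\max|\tilde V_j|\to0$ and $\sum|\tilde V_{j+1}-\tilde V_j|^2\to0$. Using (13) for the operator norm, we obtain
$$2|S|^2\to\Phi,\qquad\|S\|_{\rm op}\le C\max_j|\tilde V_j|\to0,\qquad\sum_t|S_{tt}|^2\le Cm/n\to0.$$

*Step 4: normality.* By (11) we may delete the diagonal blocks of $S$. Write $S=L+L^\top$ with $L$ strictly block lower triangular. Then $\mathcal T=\sum_t2\varepsilon_t^\top(L\varepsilon)_t$ is a sum of martingale differences. By (11), the sum of their fourth moments is at most $C\|S\|_{\rm op}^2|S|^2\to0$.

The sum of their conditional variances is $4|L\varepsilon|^2$. It has mean $2|S|^2$ and variance at most $C\operatorname{tr}(L^\top L)^2$.

We bound this trace by the classical argument for triangular truncation in Schatten classes (Macaev; Gohberg and Krein). Put $\tilde S=(L-L^\top)/i$, so that $2L=S+i\tilde S$. The real part of the identity $\operatorname{tr}L^4=0$ reads
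$$\operatorname{tr}S^4+\operatorname{tr}\tilde S^4=4\operatorname{tr}S^2\tilde S^2+2\operatorname{tr}(S\tilde S)^2\le6(\operatorname{tr}S^4\operatorname{tr}\tilde S^4)^{1/2}.$$
So $\operatorname{tr}\tilde S^4\le36\operatorname{tr}S^4$, and
$$\operatorname{tr}(L^\top L)^2\le C\operatorname{tr}S^4\le C\|S\|_{\rm op}^2|S|^2\to0.$$
Thus Lyapunov's condition holds and the summed conditional variances tend to $\Phi$ in probability. The martingale central limit theorem [7, Corollary 3.1] gives (b). ∎

**Two uniform bounds.** There are random variables $Z_k,Y_k\ge0$ with $\mathbb EZ_k+\mathbb EY_k\le C$ such that, for all $\phi\in\mathcal E$ and all $\theta$,
$$\Big|\sum_{j\in\mathcal B_k}\operatorname{tr}\phi(x_j)\xi_j\Big|\le Z_k\sqrt{n_k}\,|\phi|_k,\tag{14}$$
$$\Big|\sum_{i\le k}\sum_{j\in\mathcal B_i}\operatorname{tr}X_\theta(x_j)\xi_j\Big|\le Y_k\Big(\sum_{i\le k}\sum_{j\in\mathcal B_i}|X_\theta(x_j)|^2\Big)^{1/2}.\tag{15}$$

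For (14), sum by parts. The increments of $\phi(x_j)$ within $\mathcal B_k$ are at most $C|\phi|_k/n_k$, by Lemma 2(1). Each partial sum of the $\xi_j$ within $\mathcal B_k$ has expected norm at most $C\sqrt{n_k}$, by Lemma 4(a).

For (15), the sequences $(X_\theta(x_j))$ on these blocks form a real linear space of dimension at most $2q^2$. Apply Lemma 4(a) to an orthonormal basis of it.

Put $v_k=(n_k/\ell)^{1/8}$, so that $1\le v_k\le n_k^{1/8}$ and $\sum_kv_k^{-1}\le C$. By Markov's inequality, the event
$$\mathcal G_M=\{Z_k+Y_k\le Mv_k\text{ for all }k\le\bar k\}$$
has probability at least $1-C/M$.

## 5. Proof of Theorem 1

Fix $M\ge1$, work on $\mathcal G_M$, and let $\theta\in\Theta$ satisfy $\Delta(\theta)\le K$. We show that $\|\theta\|_n\le C_M$ for large $n$, where $C_M$ denotes constants that may depend on $M$.

Choose $J\ge J_0$ so that $MJ^{-3/8}$ is sufficiently small. Call block $k$ *large* if $n_k\ge J$, and *small* otherwise. Let $\Delta_k$ be its contribution to (6), and put $\Psi_k=\sum_{j\in\mathcal B_k}\psi(W_j)$.

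*Step 1: large blocks.* By (7) and Lemma 2(2),
$$\Psi_k\ge cn_k\min(\rho_k,\rho_k^2).\tag{16}$$
By (14), $|\Delta_k-\Psi_k|\le Mv_k\sqrt{n_k}\rho_k$. If $\rho_k\ge1$, this is at most $\Psi_k/2$ by the choice of $J$. If $\rho_k<1$, apply the arithmetic–geometric mean inequality. In both cases
$$\Delta_k\ge\tfrac12\Psi_k-C_Mv_k^2.\tag{17}$$

*Step 2: small blocks.* Together they contain fewer than $J$ indices. Over these indices $\sum|\zeta_j|^2\le C_M$, by (14) with $\phi=I$.

The function $\log\det W(x)$ is affine in $x$. Its modulus on $[-\log m,0]$ is therefore at most $C\log m$ times its average modulus over the points of block $0$. By (7), this is at most
$$C\log m\,\big(\Psi_0/m+\sqrt{\Psi_0/m}\big).$$
Drop the nonnegative terms $\zeta_j^*W_j\zeta_j$ in (6). For large $n$ we obtain
$$\sum_{k\text{ small}}\Delta_k\ge-C_M-\tfrac14\Psi_0.\tag{18}$$

*Step 3: the blocks where linearisation holds.* If $\rho_0>\epsilon_0$, then (16)–(18) give $\Delta\ge cm-C_Mm^{1/4}>K$. Hence $\rho_0\le\epsilon_0$.

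Let $\kappa$ be the largest index such that all blocks $k\le\kappa$ are large and have $\rho_k\le\epsilon_0$. With $\sigma$ as in Lemma 3, we have
$$\Psi:=\sum_{k\le\kappa}\Psi_k\ge c\sigma^2,\qquad\sum_{k\le\kappa}n_k|X_\theta|_k^2\le C\sigma^2.\tag{19}$$
Write $W-I=-X_\theta+R$. Apply (15) to $X_\theta$, and apply (14) and Lemma 3 to $R$. This gives
$$\Big|\sum_{k\le\kappa}\Delta_k-\Psi\Big|\le CMv_\kappa\sigma+CMJ^{-3/8}\sigma^2\le\tfrac12\Psi+C_Mv_\kappa^2.$$
Add (17) for the remaining large blocks, and add (18). Since $\sum_{k>\kappa}v_k^2\le Cv_\kappa^2$,
$$\tfrac14\Psi+\tfrac12\sum_{k>\kappa,\ k\text{ large}}\Psi_k\le C_Mv_\kappa^2.\tag{20}$$

*Step 4: only boundedly many blocks remain.* We claim that $v_\kappa\le C_M$. There are three cases.

- If $\kappa=\bar k$, then $n_\kappa<4\ell$.
- If block $\kappa+1$ is small, then $n_\kappa<4J$.
- Otherwise $\rho_{\kappa+1}>\epsilon_0$. Then (16) gives $\Psi_{\kappa+1}\ge cn_\kappa\ge cv_\kappa^8$, and (20) gives $v_\kappa^6\le C_M$.

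This proves the claim. It follows that $\bar k-\kappa\le C_M$, and from (19) and (20) that $\sigma\le C_M$. Lemma 2(1) extends the second bound in (19) to the remaining blocks. Hence $\|\theta\|_n\le C_M$.

By (10), this is the bound in Theorem 1. It also gives $|A|+|U|\le C_Mm^{-1/2}$. Each model is closed in a neighbourhood of $H_0$; for (M), see the chart (22) below. The set $\{\Delta\le K\}$ is therefore compact and contains $0$, so the minimum is attained. Letting $M\to\infty$ completes the proof. ∎

## 6. Proofs of Theorem 2 and the corollaries

*Step 1: no frequency dominates.* We show that
$$\eta_n:=\sup\{|X_\theta(x)|:\|\theta\|_n\le1,\ x_\ell\le x\le0\}\to0.$$
By Lemma 2(3), $|X_\theta|_k\le Cn_k^{-1/2}$ when $\|\theta\|_n\le1$. This settles the case $\ell\to\infty$.

In the other case of A4, suppose that along a subsequence $\|\theta_n\|_n\le1$ and $|X_{\theta_n}|$ exceeds some fixed $c>0$ at a point of $[x_\ell,0]$. That point lies in a block with $n_k=O(1)$, and so within bounded distance of $x_\ell$.

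The functions $\phi_n(y)=X_{\theta_n}(x_\ell+y)$ have bounded initial data, by the proof of Lemma 2. They solve differential equations of order $q^2+1$ whose characteristic roots are $0$ and the differences of the eigenvalues of $H_0$. So a subsequence converges locally uniformly to a nonzero exponential polynomial $\phi$ whose exponents are real and at least $-1/2$.

The leading term of $\phi$ gives $|\phi(y)|\ge ce^{-y/2}$ for large $y$. But Lemma 2(3) and Fatou's lemma give $\int_0^\infty e^y|\phi(y)|^2dy<\infty$. This is a contradiction.

*Step 2: quadratic expansion.* Put $\mathcal S_n(\theta)=\sum_j\operatorname{tr}X_\theta(x_j)\xi_j$. We show that, uniformly over $\theta\in\Theta$ with $\|\theta\|_n$ bounded,
$$\Delta(\theta)=\tfrac12\|\theta\|_n^2-\mathcal S_n(\theta)+o_p(1).\tag{21}$$
By (9) and Step 1,
$$|U|+\sum_k|A(\cdot)|_k\le C\sum_k\min(\eta_n,n_k^{-1/2})\le C\eta_n^{1/2}\to0.$$
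Gronwall's inequality in (5) then gives $\rho^*=\max_{k\le\bar k}\rho_k\to0$.

Apply Lemma 3 with $\kappa=\bar k$. It gives $\sigma\le C\|\theta\|_n+C\rho^*\sigma$. Hence $\sigma=O(1)$ and $\sum_j|R(x_j)|^2\to0$. Therefore
$$\sum_j\psi(W_j)=\tfrac12\big(1+O(\rho^*)\big)\sum_j|W_j-I|^2=\tfrac12\|\theta\|_n^2+o(1).$$
On $\mathcal G_M$, use (14), Lemma 3 and $\rho_k\le\sigma n_k^{-1/2}$ to get
$$\Big|\sum_j\operatorname{tr}R(x_j)\xi_j\Big|\le CM\sum_kn_k^{5/8}\rho_k^2\le CM(\rho^*)^{1/2}\sigma^{3/2}\sum_kn_k^{-1/8}\to0.$$
This proves (21).

*Step 3: passage to $\mathcal V$.* In (T), the sets $\Theta$ and $\mathcal V$ coincide near $0$.

In (M), take a basis in which $H_0=D$. Consider the map
$$(\delta,E)\mapsto(I+E)^{-1}(D+\delta)(I+E)-D=\delta+DE-ED+O(|\delta|^2+|E|^2),\tag{22}$$
where $\delta$ is block diagonal and $E$ has zero diagonal blocks. It is a local diffeomorphism at $0$. Near $0$, its value lies in $\mathcal H-D$ exactly when the blocks of $\delta$ are scalar.

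Thus $\mathcal H-D$ is locally a graph over its tangent space $\mathcal L$. On it, $A-\Pi A$ is $O(|A|^2)$ and commutes with $D$. If $\|\theta\|_n$ is bounded, then $|A|=O(m^{-1/2})$, and (10) gives $\|(A-\Pi A,0)\|_n=O(m^{-1/2})$.

By (15), in both models we may replace $\theta$ by $(\Pi A,U)$ on the right of (21). Conversely, for large $n$ every element of $\mathcal V$ of bounded norm arises in this way from some $\theta\in\Theta$ of bounded norm.

*Step 4: conclusion.* Let $\mathcal Z_n$ be the vector of values of $\mathcal S_n$ on the chosen orthonormal basis. For $\|\theta\|_n=1$, put $V_j=X_\theta(x_j)$. Then $|V_j|\le\eta_n$, and $|V_{j+1}-V_j|\le C\eta_n/j$ by Lemma 2(1). Lemma 4(b) and the Cramér–Wold device give $\mathcal Z_n\to\mathcal N(0,\Phi I)$.

In terms of the coordinates $y$ of $(\Pi A,U)$,
$$\Delta=\tfrac12|y-\mathcal Z_n|^2-\tfrac12|\mathcal Z_n|^2+o_p(1)$$
uniformly on bounded sets. Section 5 gives $\|\hat\theta\|_n=O_p(1)$. Comparing the values of $\Delta$ at $\hat y$ and at $\mathcal Z_n$ yields
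$$\hat y=\mathcal Z_n+o_p(1),\qquad\min\Delta=-\tfrac12|\mathcal Z_n|^2+o_p(1).$$
The first relation proves (a). For (b), choose a basis that extends one for the smaller model, and apply the second relation to both models. ∎

**Proof of Corollary 1.** Replacing $z_t$ by $B_0z_t$, and $(H,\Gamma)$ by $(B_0HB_0^{-1},B_0\Gamma B_0^\top)$, changes $Q_n$ by a constant. It also preserves the model and the assumptions. So assume $B_0=I$.

In both cases, (22) restricted to the stated $\delta$ and $E$ is a chart of $\mathcal H-D$ at $0$. It commutes with conjugation by $e^{xD}$. Let $(\hat\delta,\tilde E)$ be the preimage of $\hat A$, and put $\hat E=\lambda_m^{-D}\tilde E\lambda_m^D$. This gives the stated factorisation of $\hat H$.

By Step 2, $\sup_{[x_\ell,0]}|\hat A(x)|=o_p(1)$. While $(\hat\delta,\tilde E(x))$ stays in a fixed small ball, its norm is comparable to $|\hat A(x)|$. By continuity it stays there on all of $[x_\ell,0]$, with probability tending to one.

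Hence $A^\flat=\hat\delta+D\tilde E-\tilde ED$ satisfies $|\hat A(x)-A^\flat(x)|\le C|\hat A(x)|^2$ on that interval. By (10) and Theorem 1, $\|(\hat A-A^\flat,0)\|_n=o_p(1)$. So the conclusion of Theorem 2(a) holds for $(A^\flat,\hat U)$.

Now $\int_0^xA^\flat(y)\,dy=x\hat\delta+\tilde E(x)-\tilde E$. Therefore the linear map
$$(A^\flat,\hat U)\mapsto(\hat\delta,\ \hat E,\ \hat U+\tilde EG+G\tilde E^\top)$$
is an isometry from $\|\cdot\|_n^2$ to the form (4). Finally,
$$G+\hat V=(I+\tilde E)(G+\hat U)(I+\tilde E)^\top=G+\hat U+\tilde EG+G\tilde E^\top+O_p(1/m).$$
This proves the limit law. The order of (4) follows from the isometry and (10). ∎

**Proof of Corollary 2.** The space $\mathcal L(\beta)$ consists of those $H\in\mathcal L$ that preserve the row space of $(I_r,-\beta)$ under right multiplication. It is therefore closed under multiplication, and it has codimension $r(q-r)$ in $\mathcal L$. Theorem 2(b) applies along every sequence of admissible processes and values $\beta_0$. Convergence along every such sequence is the asserted uniform convergence. ∎

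## 7. Proof of Theorem 3

*Upper bound.* By (2),
$$(B_0\hat HB_0^{-1})_{12}=(\hat\beta-\beta_0)(\hat H_{22}-\hat H_{11}).$$
By (3), the left side is $O_p(1/s_n(\nu))$, and $\hat H_{22}-\hat H_{11}\to\nu$ in probability. This holds along every sequence in $\mathcal P$, which gives the uniform bound.

*Lower bound.* We use Le Cam's two-point method. Let $\chi:\mathbb R\to[0,1]$ be smooth and even, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. Let $\epsilon=c_0/s_n(\nu)$ with $c_0\le1$. For $\beta\in\{0,\epsilon\}$, take Gaussian innovations and
$$\Xi^{(\beta)}(\lambda)=\begin{pmatrix}|\lambda|^{-d_1}&\beta\chi(\lambda/\lambda_m)|\lambda|^{-d_2}\\0&|\lambda|^{-d_2}\end{pmatrix}.$$

With $\beta_0=\beta$, the matrix $\lambda^DB_0\Xi^{(\beta)}(\lambda)$ differs from $I$ only by the entry $\beta(\chi(\lambda/\lambda_m)-1)\lambda^{-\nu}$. This entry vanishes for $\lambda\le\lambda_m/2$. Since $\epsilon\lambda_m^{-\nu}\le m^{-1/2}\le C\lambda_m^b$, it is $O(\lambda^b)$ and its derivative is $O(1/\lambda)$. So both processes belong to $\mathcal P$, and their cointegrating coefficients are $0$ and $\epsilon$.

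Put $\mathbf e(\lambda)=(e^{it\lambda})_{t=1}^n$ and $\Sigma=\int_{-\pi}^\pi|\lambda|^{-2d_1}\mathbf e\mathbf e^*d\lambda$. Reveal the whole second innovation sequence, which can only increase the Kullback–Leibler divergence. Given that sequence, the first coordinate of the sample is Gaussian with covariance $\Sigma$ under both laws, and only its mean changes. Hence
$$\mathrm{KL}\le\frac{\epsilon^2}2\int_{|\lambda|\le\lambda_m}|\lambda|^{-2d_2}\,\mathbf e(\lambda)^*\Sigma^{-1}\mathbf e(\lambda)\,d\lambda.\tag{23}$$

We claim that
$$\mathbf e(\lambda)^*\Sigma^{-1}\mathbf e(\lambda)\le Cn(|\lambda|+1/n)^{2d_1}.\tag{24}$$
This is a standard type of bound for Christoffel functions; here is a proof. The left side is the supremum of $|P(\lambda)|^2/\int|P(v)|^2|v|^{-2d_1}dv$ over the trigonometric polynomials $P=a^*\mathbf e$.

Each such $P$ is reproduced by convolution with $k_n(v)=(2\pi)^{-1}\sum_s\chi(s/2n)e^{isv}$. Repeated summation by parts gives $|k_n(v)|\le C_Nn(1+n|v|)^{-N}$ on $[-\pi,\pi]$, for every $N$.

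Let $\pi_n(\lambda)=(|\lambda|+1/n)^{-d_1}$. With distances taken on the circle, $\pi_n(\lambda)\le\pi_n(v)(1+n|\lambda-v|)^{|d_1|}$. Thus
$$|P(\lambda)|\pi_n(\lambda)\le C\int|P(v)|\pi_n(v)\,\frac{n\,dv}{(1+n|\lambda-v|)^2}.$$
For a small fixed $\eta$, the range $|v|\le\eta/n$ contributes at most $\frac12\sup|P|\pi_n$. On the remaining range $\pi_n(v)\le C|v|^{-d_1}$. Cauchy–Schwarz now gives
$$\sup|P|^2\pi_n^2\le Cn\int|P(v)|^2|v|^{-2d_1}dv,$$
which is (24).

Inserting (24) in (23) gives
$$\mathrm{KL}\le C\epsilon^2n\int_0^{\lambda_m}\lambda^{-2d_2}(\lambda+1/n)^{2d_1}d\lambda\le C\epsilon^2s_n(\nu)^2=Cc_0^2.$$
Choose $c_0$ so that this is at most $1/2$. By Pinsker's inequality, the two laws are at total variation distance at most $1/2$. Under one of them, any estimator therefore errs by at least $\epsilon/2$ with probability at least $1/4$. ∎
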